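# The exact order of the branching approximation to distances in Bernoulli graphs and digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbour and Reinert approximated the joint law of the two directed distances between random vertices of a supercritical Bernoulli digraph. Their error is $O(n^{-1/2}\log n)$ near the typical distance, and they suggested that this order is optimal, even for $G(n,m/n)$. We show that the true order is $n^{-1}\log^2 n$, after an adjustment of the term describing two-way paths. The upper bound is uniform over all pairs of distances. The matching lower bound comes from an explicit second-order term.

## 1. Introduction and results

Fix $m>0$ and $\theta\in[0,1]$, put
$$\alpha=\tfrac12m(1-\theta),\qquad \beta=m\theta,\qquad \mu=\alpha+\beta,$$
and assume $\mu>1$. In the digraph $\mathcal{DG}(n,m/n,\theta)$, each pair of vertices independently has a two-way edge with probability $\beta/n$, and a one-way edge with probability $\alpha/n$ for each direction. The case $\theta=1$ is $G(n,m/n)$.

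Let $V,V'$ be independent uniform vertices. Let $D_1$ be the directed distance from $V$ to $V'$, and $D_2$ that from $V'$ to $V$. Set
$$P_n(k,l)=\mathbb P(D_1>k,\ D_2>l).$$

An edge traversed from $u$ to $w$ *carries colour 1* if it allows travel from $u$ to $w$, and *colour 2* if it allows travel from $w$ to $u$. Define a random tree $\mathcal T$ whose root has both colours. Each node has independent Poisson numbers of potential children, with means $\alpha,\alpha,\beta$, along edges carrying the colour sets $\{1\},\{2\},\{1,2\}$. A child receives the colours common to its parent and its edge, and is omitted if there are none.

Let $Z_r^1,Z_r^2,Z_r^3$ count the nodes of generation $r$ having colour 1, colour 2, and both colours. Put $W_i=\lim\mu^{-r}Z_r^i$ for $i=1,2$. Put $W_3=\lim\beta^{-r}Z^3_r$ if $\beta>1$, and $W_3=0$ otherwise. A tilde denotes an independent copy. Define
$$a=\frac{\mu^{k+1}W_1\tilde W_1}{(\mu-1)n},\qquad b=\frac{\mu^{l+1}W_2\tilde W_2}{(\mu-1)n},\qquad c=\frac{\beta^{(k\wedge l)+1}W_3\tilde W_3}{(\beta-1)n},$$
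with $c=0$ if $\beta\le1$, and
$$F_n(k,l)=\mathbb E\exp\{-(a+b-c)^+\}.$$

### Previous results

Limit laws for a single distance are known in many models; see [3, 4]. The best error bounds I know of for the present model are those of Barbour and Reinert [1, Theorems 1.1 and 3.8]. In our notation, they approximate $P_n(k,l)$ using the exponent $a+b-(\mu/\beta)c\,\mathbf 1\{\beta>\sqrt\mu\}$, with stated error
$$C\mu^{u/2}\max\{1,m^u\}\,n^{-1/2}\log n,\qquad u=k\vee l-2\lfloor\tfrac12\log_\mu n\rfloor. \tag{1}$$
For $G(n,m/n)$, this improved their earlier bound $O(n^{-1/8})$. They argue in [1, abstract and Remark 2.5] that $n^{-1/2}\log n$ is likely to be optimal.

If $\beta\le1$ or $\theta=1$, then $F_n$ is exactly their approximation. For $1<\beta<\mu$, we always retain $c$, take a positive part, and replace the coefficient $\mu/\beta$ by $1$. The last change arises because a pair has no edge in either direction with probability $1-(2\mu-\beta)/n$, whereas [1] uses $1-\mu/n$ for such pairs.

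### New results

**Theorem 1.** There is $C=C(m,\theta)$ such that, for all $n\ge2m$ and all integers $k,l\ge0$,
$$|P_n(k,l)-F_n(k,l)|\le \frac{C\min\{(k\vee l)+1,\ \log n\}^2}{n}.$$

The bound (1) is at least $C\mu^{(k\vee l)/2}n^{-1}\log n$, so Theorem 1 gives a smaller order at every $(k,l)$.

**Theorem 2.** If $x=\mu^{k+1}/((\mu-1)n)$ stays in a compact subset of $(0,\infty)$, then
$$\mathbb P(D_1>k)=\mathbb Ee^{-a}+\frac{k^2}{2(\mu-1)n}\,\mathbb E\big[(a^2-a)e^{-a}\big]+O\Big(\frac{\log n}n\Big).$$

**Corollary.** For every $m,\theta$ with $\mu>1$, both $\sup_{k,l}|P_n(k,l)-F_n(k,l)|$ and $\sup_k|\mathbb P(D_1>k)-\mathbb Ee^{-a}|$ are of exact order $n^{-1}\log^2n$.

*Proof.* We have
$$P_n(k,0)=\mathbb P(D_1>k),\qquad F_n(k,0)=\mathbb Ee^{-a}+O(1/n). \tag{2}$$
Theorem 1 therefore gives both upper bounds. As $x\to0$, $\mathbb E[(a^2-a)e^{-a}]=-x+O(x^2)$. For the lower bounds, fix a small $x_0$, choose $k$ with $x\in(x_0/\mu,x_0]$, and apply Theorem 2. ∎

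Unlike [1], we do not track how the constants depend on $m$ and $\theta$.

### Method and tools

We write $P_n$ and $F_n$ as telescoping sums with about $\log n$ significant terms. Deleting one vertex turns each term into a small weight times an expected number of pivotal vertices. Only then do we couple the graph with a tree, so the coupling error is multiplied by that small weight.

Forward and backward branching processes, and the coupling by random labels, are used in [2]. Vertex-deletion ("cavity") recursions for distances appear in the physics literature [5]. The integrations by parts below are of Stein–Chen type.

We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on $m,\theta$ and fixed exponents. We use two standard tools.

- *Mecke's formula* [6]: for a Poisson process $\Pi$ of intensity $\nu$, $\mathbb E\sum_{e\in\Pi}h(e,\Pi-e)=\int\mathbb Eh(e,\Pi)\,\nu(de)$.
- *Harris's inequality* [7]: an increasing and a decreasing function of independent variables have nonpositive covariance.

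## 2. Branching estimates

Write $Z_r=Z_r^1$ and $W=W_1$. Then $(Z_r)$ is a Galton–Watson process with generating function $f(s)=e^{-\mu(1-s)}$. Let $q$ be its extinction probability. We use the standard facts [8] that $W>0$ a.s. on survival, that $\|\mu^{-r}Z_r-W\|_2^2=\mu^{-r}/(\mu-1)$, and that
$$\Lambda=\sup_r\mu^{-r}(Z_r^1+Z_r^2)$$
has all moments.

**Lemma 3.** There is $\eta>1$ with $\mu q<\mu^{-\eta}$ such that
$$\mathbb E[(1-\pi)^{Z_r};Z_r>0]\lesssim(\pi\mu^r)^{-\eta}\qquad(0<\pi\le1).$$
Moreover, $\sup_r\mathbb E[(\mu^r/Z_r)^p;Z_r>0]<\infty$ for $0<p<\eta$, and $\mathbb E[1/W;W>0]<\infty$.

*Proof.* The number $f'(q)=\mu q<1$ solves $xe^{-x}=\mu e^{-\mu}$. Since $2\log\mu<\mu-1/\mu$, we have $\mu e^{-\mu}<\mu^{-1}e^{-1/\mu}$. Hence $\mu q<1/\mu$, and we can choose $\eta>1$ with $\mu q<\mu^{-\eta}$.

Let $r_0$ be least with $\pi\mu^{r_0}\ge1$. We may assume $r\ge r_0$. By Paley–Zygmund, $f^{\circ r_0}(1-\pi)\le s_0$ for a constant $s_0<1$. Uniformly on $[0,s_0]$ we have $|f^{\circ h}-q|\lesssim\mu^{-\eta h}$. Thus
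$$f^{\circ r}(1-\pi)-f^{\circ r}(0)\lesssim\mu^{-\eta(r-r_0)}\lesssim(\pi\mu^r)^{-\eta}.$$
Taking $\pi=1/(2z)$ gives $\mathbb P(0<Z_r\le z)\lesssim(z/\mu^r)^\eta$ for $z\ge1$. The remaining claims follow by integration and Fatou's lemma. ∎

Fix $p\in(1,\eta)$, with conjugate exponent $p'$. Throughout, a node counts as its own descendant.

**Lemma 4.** Flag the nodes of generation $r$ of a Poisson$(\mu)$ tree independently, with a common probability at least $\pi$. If at least two are flagged, let $Y$ count the nodes of generation $r$ that do not descend from the last common ancestor of the flagged nodes. Otherwise let $Y=Z_r$. Then $Y$ is decreasing in the set of flags, and for some constant $\eta'>1$,
$$\mathbb P(Y>0)\lesssim(\pi\mu^r)^{-\eta},\qquad \pi\|Y\|_p\lesssim\min\{1,(\pi\mu^r)^{-\eta'}\}.$$

*Proof.* Monotonicity is clear, so assume the flag probability is $\pi$. Put $y_r=\mathbb P(Y>0)$. If $r\ge1$ and $Y>0$, one of two things happens:

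- some child of the root has descendants in generation $r$, none of them flagged;
- exactly one child has descendants in generation $r$, and its subtree has $Y>0$.

Since $e^{-\mu\mathbb P(Z_{r-1}>0)}=\mathbb P(Z_r=0)\le q$, Lemma 3 gives
$$y_r\le C(\pi\mu^r)^{-\eta}+\mu q\,y_{r-1}.$$
Iterating, with $y_0=1$ and $\mu q<\mu^{-\eta}$, proves the first bound.

In planar order, the descendants of a node form an interval of generation $r$. So $Y$ is at most one plus the lengths of the initial and final unflagged runs. Hence $\|Y\|_s\lesssim1/\pi$ for each fixed $s$. Now use $\|Y\|_p\le\|Y\|_s\,y_r^{1/p-1/s}$ with $s$ large. ∎

**Lemma 5.** Uniformly in $k,l$, we have $\mathbb E[c;\,c>a\wedge b]\lesssim1/n$.

*Proof.* If $\beta\le1$ then $c=0$, and if $\beta=\mu$ then $c=a\wedge b$. Otherwise choose $s>0$ with $\beta^{1+s}=\mu^s$. Since $c\,\mathbf 1\{c>a\}\le c^{1+s}a^{-s}$, and likewise for $b$, it suffices to prove
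$$\mathbb E[W_3^{1+s}W_1^{-s};W_1>0]<\infty.$$

The colour-1 nodes form a Poisson$(\mu)$ tree whose edges are independently two-way with probability $\beta/\mu$. Condition on its survival. The nodes with infinite lines of descent form a Galton–Watson tree whose offspring law is Poisson$(\mu(1-q))$ conditioned to be positive. Stop at its first generation $h$ of size $N\ge d:=\lceil2s\rceil$. Then $N$ has all moments.

The $N$ subtrees are independent copies of the tree conditioned to survive. Let $W_1^{(i)},W_3^{(i)}$ be their limits, computed as if their roots had both colours. Then $W_1=\mu^{-h}\sum W_1^{(i)}$ and $W_3\le\beta^{-h}\sum W_3^{(i)}$. By the choice of $s$ and the AM–GM inequality,
$$W_3^{1+s}W_1^{-s}\le\Big(\sum_{i\le N}W_3^{(i)}\Big)^{1+s}\prod_{i\le d}(W_1^{(i)})^{-s/d}.$$
Both factors are square integrable, the second by Lemma 3 because $2s/d\le1$. ∎

## 3. Poisson edges and vertex deletion

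Put $K=(k\vee l)+1$. Let $G$ be the multigraph in which each pair has independent Poisson numbers of edges of the three kinds, with means $\alpha/n,\alpha/n,\beta/n$.

**Lemma 6.** Replacing $\mathcal{DG}(n,m/n,\theta)$ by $G$ changes $P_n(k,l)$ by $O(K/n)$.

*Proof.* The two laws for the set of directions available on a pair differ by $O(n^{-2})$. Interpolate linearly between them. The derivative of the probability is $O(n^{-2})$ times the expected number of pairs whose state can affect the event, given all other pairs.

Suppose a pair can affect $\{D_1\le k\}$. Then, with conditional probability $\gtrsim1/n$, this event holds and the pair lies on every path of length at most $k$ from $V$ to $V'$. At most $k$ pairs have this property at once. So the expected number of pairs that can affect $\{D_1\le k\}$ is $O(Kn)$. The same holds for $D_2$. ∎

We now work in $G$, rooted at $V=v$. The root of $\mathcal T$ is also called $v$. An *$i$-path* is a self-avoiding path all of whose edges carry colour $i$. Let $B_r^i(u)$ be the set reached from $u$ by $i$-paths of length at most $r$; it is empty for $r<0$. Write $B^i_r=B^i_r(v)$. The size of $B_r^i$ is stochastically at most $Z_0+\dots+Z_r$. Put
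$$X_j=\big(|B^1_{k-j}|,\ |B^2_{l-j}|,\ |B^1_{k-j}\cap B^2_{l-j}|\big).$$
For fixed $j$, write $X_j=\sum_w\xi_w$, where $\xi_w$ is the vector of the three membership indicators of $w$. Let $T_j$ be the same vector computed in $\mathcal T$. Note that $X_K=T_K=0$.

For a functional $\Phi$ of a rooted graph, $\Phi^w$ denotes its value after deleting the vertex $w\ne v$. Call $\Phi\ge0$ *regular* if always
$$\Phi^w\le\Phi\qquad\text{and}\qquad\sum_{w\ne v}(\Phi-\Phi^w)\lesssim K\Phi.$$
For $j\ge0$, the coordinates of $X_j$ and the size of $B^1_{k-j}\cup B^2_{l-j}$ are regular. Indeed, membership in each set is certified by at most two paths of length less than $K$.

Nonnegative linear combinations of regular functionals are regular. If $\Phi$ is regular, so is $\varphi(\Phi)$ whenever $\varphi(0)=0$, $\varphi$ increases and $\varphi(x)/x^2$ decreases. This is because $\varphi(x)-\varphi(x')\le2\varphi(x)(1-x'/x)$ for $x'\le x$.

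**Lemma 7.** Let $\Phi$ be a vector of at most three regular functionals, and let $H$ be a $C^1$ function. Suppose that
$$|H(y)|+\sum_iy_i|\partial_iH(y)|\le C_H$$
whenever $z/2\le y\le z$ coordinatewise for some possible value $z$ of $\Phi$ or $\Phi^w$. Then $\sum_{w\ne v}|H(\Phi)-H(\Phi^w)|\lesssim KC_H$.

*Proof.* We have $|H(\Phi)-H(\Phi^w)|\le4C_H\sum_i(\Phi_i-\Phi_i^w)/\Phi_i$, with $0/0=0$. If some $\Phi_i^w<\Phi_i/2$, this follows from $|H|\le C_H$. Otherwise it follows from the mean value theorem. Sum over $w$. ∎

## 4. Two telescoping sums

Let $M=\operatorname{diag}(\mu,\mu,\beta)$, and write $|x|$ for the $\ell^1$ norm. Put
$$\langle\lambda,x\rangle=\lambda_1x_1+\lambda_2x_2-\lambda_3x_3,\qquad \mathcal C=\{x:0\le x_3\le x_1\wedge x_2\}.$$
The cone $\mathcal C$ is generated by $e_{\{1\}}=(1,0,0)$, $e_{\{2\}}=(0,1,0)$ and $e_{\{1,2\}}=(1,1,1)$, and $\langle e_S,e_{S'}\rangle=\mathbf 1\{S\cap S'\neq\emptyset\}$. Also $M\mathcal C\subset\mathcal C$, and $\langle\lambda,x\rangle\ge\lambda_ix_i$ for $\lambda,x\in\mathcal C$ and $i=1,2$.

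For nonzero $\lambda\in\mathcal C$, let $\lambda_{\min}$ be the least nonzero number among $\lambda_1,\lambda_2$. Put $\kappa(\lambda)=|\lambda|/\lambda_{\min}$, and $\kappa(0)=0$.

### The graph sum

For $j\ge0$ and $\lambda=\sum_S\ell_Se_S\in\mathcal C$, define
$$U=\langle\lambda,X_j\rangle,\qquad L_S=\langle e_S,MX_{j+1}\rangle,\qquad L=\sum_S\ell_SL_S,$$
$$\Gamma=\sum_S\ell_S\,n(1-e^{-L_S/n}),\qquad\delta_j(\lambda)=\mathbb E[e^{-U}-e^{-\Gamma}].$$
Each $L_S$ is regular and at most $mn$, since
$$L_{\{i\}}=\mu X^i_{j+1},\qquad L_{\{1,2\}}=\alpha X^1_{j+1}+\alpha X^2_{j+1}+\beta\,|B^1_{k-j-1}\cup B^2_{l-j-1}|. \tag{3}$$

A vertex $w\ne v$ lies in $B^i_r$ exactly when an edge carries colour $i$ to it from the ball $B^i_{r-1}$ of $G-w$. Hence
$$\mathbb E[\langle e_S,\xi_w\rangle\mid G-w]=1-e^{-L_S^w/n}. \tag{4}$$

For $j\ge1$, put $\lambda^{(j)}=n^{-1}M(\tilde Z^1_{j-1},\tilde Z^2_{j-1},\tilde Z^3_{j-1})$, independent of $G$ and $\mathcal T$. Average (4) over $w$, with $j=0$ and $S=\{1,2\}$. Regularity and Lemma 6 give
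$$P_n(k,l)=\mathbb Ee^{-\langle\lambda^{(1)},X_1\rangle}+O(K/n).$$
Given $\lambda^{(j)}=\lambda$, the numbers of nodes in generation $j$ of $\tilde{\mathcal T}$ with colour set $S$ are independent Poisson$(n\ell_S)$. So the conditional mean of $e^{-\langle\lambda^{(j+1)},X_{j+1}\rangle}$, given also $G$, is $e^{-\Gamma}$. Therefore
$$P_n(k,l)=1+\sum_{j=1}^{K-1}\mathbb E\,\delta_j(\lambda^{(j)})+O(K/n). \tag{5}$$
Hölder's inequality and Lemma 3 give
$$\mathbb E\,\kappa(\lambda^{(j)})\lesssim1. \tag{6}$$

### The tree sum

Fix a smooth function $\chi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $z\in[0,\infty)^3$, put
$$g(z)=e^{-z_1-z_2+z_3}\,\chi\big(z_3-\tfrac12(z_1+z_2)\big).$$
The cutoff equals $1$ on $\mathcal C$. The function $g$ and each of its derivatives are $O(e^{-|z|/3})$.

Multiplying vectors coordinatewise, define for $j\in\mathbb Z$ and $\lambda\in[0,\infty)^3$
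$$\hat\delta_j(\lambda)=\mathbb E[g(\lambda T_j)-g(\lambda MT_{j+1})],\qquad \hat\lambda^{(j)}=n^{-1}(\mu^j\tilde W_1,\mu^j\tilde W_2,\beta^j\tilde W_3).$$
The last coordinate of $\hat\lambda^{(j)}$ is $0$ when $\beta\le1$. As $j\to-\infty$, $\hat\lambda^{(j)}T_j\to(a,b,c)$ a.s. Hence
$$\mathbb Eg(a,b,c)=1+\sum_{j=-\infty}^{K-1}\mathbb E\,\hat\delta_j(\hat\lambda^{(j)}). \tag{7}$$

The next two propositions compare (5) and (7) term by term.

**Proposition 8.** We have $|\hat\delta_j(\lambda)|\lesssim(K+|j|)|\lambda|$. For $1\le j<K$,
$$|\mathbb E\,\hat\delta_j(\hat\lambda^{(j)})-\mathbb E\,\hat\delta_j(\lambda^{(j)})|\lesssim K/n.$$

*Proof.* The children of a node, with their subtrees, form a Poisson process. Mecke's formula, applied at each node, gives $\mathbb E\sum_{w\ne v}\xi_wh^w=\mathbb E[MT_{j+1}h]$ for bounded functionals $h$ of the rooted tree.

Put $\Phi=\tau T_j+(1-\tau)MT_{j+1}\in\mathcal C$ and $H_i(y)=\lambda_i(\partial_ig)(\lambda y)$. Differentiating $g(\lambda\Phi)$ in $\tau$ and using this identity gives
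$$\hat\delta_j(\lambda)=\sum_{i=1}^3\int_0^1\mathbb E\Big[\xi^i_vH_i(\Phi)+\sum_{w\ne v}\xi_w^i\big(H_i(\Phi)-H_i(\Phi^w)\big)\Big]d\tau. \tag{8}$$
Lemma 7 applies with $C_H\lesssim|\lambda|$, and with $K+|j|$ in place of $K$ if $j<0$. This proves the first claim.

Now let $1\le j<K$, and put $\sigma=(\lambda_1,\lambda_2,|\lambda|)$. On the boxes in Lemma 7 we have $y_3\le2(y_1\wedge y_2)$, so $\sigma_hy_h\le2|\lambda y|$ for $h=1,2,3$. Consequently, for multi-indices $\nu$ of order at most two, $\sigma^\nu\partial_\lambda^\nu H_i$ also satisfies the hypothesis of Lemma 7 with $C_H\lesssim|\lambda|$. Differentiating (8) gives
$$|\sigma^\nu\partial^\nu\hat\delta_j(\lambda)|\lesssim K|\lambda|.$$
For $\lambda+\Delta\ge0$, put $\varepsilon^2=\sum_i(\Delta_i/\sigma_i)^2$, with $0/0=0$. Then
$$|\hat\delta_j(\lambda+\Delta)-\hat\delta_j(\lambda)-\nabla\hat\delta_j(\lambda)\cdot\Delta|\lesssim K|\lambda|\varepsilon^2. \tag{9}$$
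For $\varepsilon\le1/4$ this is Taylor's theorem. For $\varepsilon>1/4$, each of the three terms is $O(K|\lambda|(1+\varepsilon))$.

Take $\lambda=\lambda^{(j)}$ and $\Delta=\hat\lambda^{(j)}-\lambda^{(j)}$, and condition on $\lambda^{(j)}$. By the branching property, $\Delta_i$ has mean zero and variance $O(\lambda_i/n)$ for $i=1,2$, and also for $i=3$ if $\beta>1$. These coordinates contribute nothing to the mean of the linear term, and $O(K\kappa(\lambda)/n)$ to the mean of the right side of (9).

If $\beta\le1$, then $\Delta_3=-\lambda_3$ contributes $O(K\lambda_3)$ to each, and $\mathbb E\lambda_3^{(j)}\le1/n$. Now apply (6). ∎

**Proposition 9.** Let $\psi(x)=xe^{-x}$. For $1\le j<K$ and $\lambda\in\mathcal C$,
$$|\delta_j(\lambda)-\hat\delta_j(\lambda)|\lesssim\frac Kn\Big(\kappa(\lambda)+\sum_{i=1}^2\sum_{r=0}^{K-1}\mathbb E\,\psi(\lambda_i|B_r^i|)\Big),$$
where the balls are those of $G$.

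This is proved in Section 5.

### Proof of Theorem 1

We have $\psi(0)=0$ and $\psi(x)\le\min(x,1/x)$. So Lemma 3 gives, uniformly in $N>0$,
$$\sum_{j\ge1}\mathbb E\,\psi(\lambda_i^{(j)}N)\lesssim\sum_{j\ge1}\min\Big\{\frac{\mu^jN}n,\frac n{\mu^jN}\Big\}\lesssim1.$$
By Proposition 8, the terms of (7) with $j\le0$ sum to $O(K/n)$. Combining (5)–(7) with the two propositions gives
$$|P_n(k,l)-\mathbb Eg(a,b,c)|\lesssim K^2/n.$$
The functions $g(a,b,c)$, $e^{-(a+b-c)^+}$ and $g^*=e^{-a-b+\min(a,b,c)}$ agree when $c\le a\wedge b$. Each is always within $O(c)$ of $e^{-a-b}$. By Lemma 5, their expectations differ by $O(1/n)$. Thus
$$|P_n(k,l)-F_n(k,l)|\lesssim K^2/n. \tag{10}$$

It remains to show that truncating $k$ and $l$ at $k_0=\lceil2\log_\mu n\rceil$ changes $F_n$ and $P_n$ by $O(n^{-1}\log^2n)$. Let $a_0$ be the value of $a$ at $k=k_0$. By Lemma 3,
$$\mathbb E[e^{-a_0};a_0>0]\le\mathbb E[1/a_0;a_0>0]\lesssim1/n.$$
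Truncation changes $g^*$ only if $k>k_0$ and $a>0$, or $l>k_0$ and $b>0$. Since $g^*\le e^{-(a\vee b)}$, it changes $F_n$ by $O(1/n)$.

For $P_n$, work in the original digraph. By (2) and (10),
$$\mathbb P(D_1>k_0)\le1-(1-q)^2+O(n^{-1}\log^2n).$$
Explore the out-component of $V$ and the in-component of $V'$, stopping each once it exceeds $C\log n$ vertices. Except with probability $O(n^{-1}\log^2n)$, the explorations are disjoint and agree with those of two independent Poisson$(\mu)$ trees. For large $C$, such a tree is finite with more than $C\log n$ nodes with probability $O(1/n)$. Hence
$$\mathbb P(D_1=\infty)\ge1-(1-q)^2-O(n^{-1}\log^2n).$$
So $\mathbb P(k_0<D_i<\infty)\lesssim n^{-1}\log^2n$ for $i=1,2$, as required. ∎

## 5. Proof of Proposition 9

Assume $\lambda\ne0$. Put $t_1=k-j$, $t_2=l-j$ and $\omega_w=\langle\lambda,\xi_w\rangle$. The number $\omega=\omega_v$ is deterministic, and $0\le\omega_w\le\omega\le|\lambda|$.

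**Step 1: integration by parts.** The functionals $U,L,\Gamma$ and $L-\Gamma$ are regular. By (3), $L\le mU$ and $\Gamma\le L\lesssim\Gamma$. If $\ell_S>0$, then $L_S\le2L/\lambda_{\min}$. Hence
$$L-\Gamma\le\sum_S\frac{\ell_SL_S^2}{2n}\le\frac{L^2}{n\lambda_{\min}}.$$
For $\tau,s\in[0,1]$, put $\Xi_s=\tau U+(1-\tau)(\Gamma+s(L-\Gamma))$. This is regular, and $\Xi_s\gtrsim L$. Apply Lemma 7 with $H(y)=y_1e^{-y_2}$ to $(\Gamma,\Xi_0)$ and to $(L-\Gamma,\Xi_s)$, and integrate the second bound over $s$. With $h=e^{-\Xi_0}$ and $\Xi=\Xi_1$, we get
$$\sum_{w\ne v}|\Gamma h-\Gamma^wh^w|\lesssim K,\qquad \sum_{w\ne v}|(h-e^{-\Xi})-(h-e^{-\Xi})^w|\lesssim\frac K{n\lambda_{\min}}. \tag{11}$$
Also $|h-e^{-\Xi}|\lesssim1/(n\lambda_{\min})$.

We have $\delta_j(\lambda)=\int_0^1\mathbb E[(\Gamma-U)h]\,d\tau$ and $U=\sum_w\omega_w$. By (4) and (11),
$$\mathbb E\sum_{w\ne v}\omega_wh^w=\frac1n\,\mathbb E\sum_{w\ne v}\Gamma^wh^w=\mathbb E[\Gamma h]+O(K/n).$$
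Substituting this, and then replacing $h$ by $e^{-\Xi}$ using (11), gives
$$\delta_j(\lambda)=\int_0^1\mathbb E\Big[-\omega e^{-\Xi}+\sum_{w\ne v}\omega_w(e^{-\Xi^w}-e^{-\Xi})\Big]d\tau+O\Big(\frac{K\kappa(\lambda)}n\Big). \tag{12}$$
By (8), $\hat\delta_j(\lambda)$ is exactly the same integral computed in $\mathcal T$.

**Step 2: pivotal vertices.** Fix $\tau$, and write $\tau\lambda=\sum_Sr_{S,0}e_S$ and $(1-\tau)M\lambda=\sum_Sr_{S,1}e_S$. Give each vertex an independent Poisson$(r_{S,d})$ number of marks of each kind $(S,d)$, where $d\in\{0,1\}$. A mark with $i\in S$ is an *$i$-mark*. The total rate of $i$-marks lies in $[\lambda_i,\mu\lambda_i]$.

An *$i$-route* is an $i$-path from $v$ of length at most $t_i-d$ that ends at an $i$-mark of kind $(S,d)$. A *route* is a 1-route or a 2-route. A vertex $w\ne v$ is *pivotal* if routes exist and all of them contain $w$.

Given the graph, $e^{-\Xi}$ is the probability that there is no route. So the integrand in (12) is $\mathbb ER$, where
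$$R=-\omega\mathbf 1\{\text{no route}\}+\sum_{w\text{ pivotal}}\omega_w,\qquad |R|\le K\omega.$$
Let $\hat R$ be the same variable in $\mathcal T$. We must bound $\int_0^1|\mathbb ER-\mathbb E\hat R|\,d\tau$.

**Step 3: the coupling.** Give the edges of $G$ independent uniform times in $[0,1]$. Explore breadth first from $v$, which has both colours. To process a vertex $u$, scan the times from $0$ to $1$. Whenever an edge carries a colour of $u$ to an undiscovered vertex, make that vertex a child of $u$, with the colours common to $u$ and the edge. This produces a tree $\mathcal B\subset G$.

Children appear at the rates for $\mathcal T$, multiplied by the current fraction of undiscovered vertices. So $\mathcal B$ can also be obtained by thinning $\mathcal T$, with siblings ordered by uniform times. Give the non-root nodes independent uniform labels from the vertex set. In breadth-first order, discard any node whose label belongs to an earlier retained node, together with its descendants.

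Couple $G$ and $\mathcal T$ in this way, conditionally independently given $\mathcal B$ and its times. Retained nodes use the marks of their vertices, and discarded nodes receive independent marks. The coupling has three properties.

- **(C1)** Given the unlabelled marked tree, a node of depth $r$ is discarded with probability $\lesssim\Lambda\mu^r/n$. This is a union bound over its ancestors and the nodes preceding them.
- **(C2)** Given the labelled tree, its times and all marks, the edges of $G$ outside $\mathcal B$ form a Poisson process of intensity at most the original one. They are the points in the unscanned region.
- **(C3)** If $u\in\mathcal B$ has colour $i$ and depth $s$, every edge carrying colour $i$ from $u$ ends at a node of $\mathcal B$ of depth at most $s+1$.

Let $\mathcal H$ be the event that there is no route of length zero. Then $\mathbb P(\mathcal H)\le e^{-\tau\omega}$, and $R=\hat R=0$ off $\mathcal H$.

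Call the non-root endpoints of routes in $\mathcal T$ *targets*. If targets exist, let $w^*$ be their last common ancestor, and call the path from $v$ to $w^*$ the *stem*. Let $r^*$ be the least $r$ such that the targets of depth at most $r$ have last common ancestor $w^*$. Among these targets choose, without looking at labels, at most two *witnesses* with last common ancestor $w^*$. A *side node* is a node that does not descend from $w^*$. If there are no targets, put $r^*=0$ and call every node a side node.

An *escape* is an edge $e\notin\mathcal B$ such that, for some $i$:

- $e$ carries colour $i$ from a retained side node of colour $i$ and depth $s<t_i$ to a vertex $z$;
- in $G-e$, the set $B^i_{t_i-s-1}(z)\setminus\{v\}$ contains an $i$-mark.

Call the outcome *good* if all witnesses are retained and there is no escape. This event does not involve the marks of $v$, so it is independent of $\mathcal H$.

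Suppose that the outcome is good and $\mathcal H$ holds. A route in $G$ either stays in $\mathcal B$ and ends at a target, or first leaves $\mathcal B$ at a node that is not a side node. In both cases targets exist and the route begins with the stem. Conversely, the paths to the witnesses are routes in $G$, and their intersection is the stem. Hence $G$ and $\mathcal T$ agree on whether routes exist, and they have the same pivotal vertices.

**Step 4: the probability of a bad outcome.** Put $\lambda_*=1\wedge\lambda_{\min}$. We show that
$$\mathbb P(\text{not good})\lesssim\frac1{n\lambda_*}. \tag{13}$$

Suppose $r^*>r\ge1$. Then there is a target $z$ of depth greater than $r$ that does not descend from the last common ancestor of the targets of depth at most $r$, if there are any. Say $z$ ends an $i$-route, so that $r<t_i$ and $\lambda_i>0$. Flag the colour-$i$ nodes of depth $r$ that have an $i$-mark. These are targets, so the ancestor of $z$ at depth $r$ is counted by the variable $Y$ of Lemma 4.

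Hence $\mathbb P(r^*>r)\lesssim(\lambda_*\mu^r)^{-\eta}$, and so $\|\mu^{r^*}\|_p\lesssim1/\lambda_*$. By (C1) and Hölder's inequality, the probability that a witness is discarded is
$$\lesssim n^{-1}\mathbb E[\Lambda\mu^{r^*}]\lesssim 1/(n\lambda_*).$$

For escapes, fix $i$ with $\lambda_i>0$ and a depth $0\le s<t_i$. Put $d=t_i-s-1$ and $\pi=\min(1,\lambda_i\mu^d)\ge\lambda_*$. Now flag a colour-$i$ node of depth $s$ if it has a colour-$i$ descendant at depth $t_i-1$ with an $i$-mark. By Paley–Zygmund, the flag probability is $\gtrsim\pi$. If at least two nodes are flagged, their last common ancestor descends from $w^*$. So the number of colour-$i$ side nodes of depth $s$ is at most the corresponding $Y$.

Let $N(u)=B^1_{s+1}(u)\cup B^2_{s+1}(u)$, computed in $G$. Let $J$ count the $z\in N(v)$ for which $B^i_d(z)$ contains an $i$-mark. By (C2), (C3) and Mecke's formula, the expected number of escapes with these values of $i,s$ is at most $(\mu/n)\mathbb E[YJ]$.

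Given $G$ and the labelled tree, $Y$ decreases and $J$ increases with the marks. Harris's inequality gives
$$\mathbb E[YJ]\le\mathbb E[Y\bar J],\qquad\text{where}\quad\bar J=\sum_{z\in N(v)}\zeta_z,\quad \zeta_z=\min\{1,\mu\lambda_i|B_d^i(z)|\}.$$
The relation $z\in N(u)$ is symmetric in $z$ and $u$. By exchangeability of the vertices and Cauchy–Schwarz,
$$\mathbb E\sum_{z\in N(v)}\zeta_z^{2p'}=\mathbb E\big[|N(v)|\,\zeta_v^{2p'}\big]\lesssim\mu^s\pi^{2p'}.$$
The power mean inequality and Cauchy–Schwarz then give
$$\mathbb E\bar J^{p'}\le\big(\mathbb E|N(v)|^{2p'-1}\big)^{1/2}\Big(\mathbb E\sum_{z\in N(v)}\zeta_z^{2p'}\Big)^{1/2}\lesssim(\mu^s\pi)^{p'}.$$
By Hölder's inequality and Lemma 4,
$$\mathbb E[Y\bar J]\lesssim\mu^s\min\{1,(\lambda_*\mu^s)^{-\eta'}\}.$$
Since $\eta'>1$, the sum over $s$ is $O(1/\lambda_*)$. This proves (13).

Bad outcomes therefore contribute to $\int_0^1\mathbb E|R-\hat R|\,d\tau$ at most a constant times
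$$\frac K{n\lambda_*}\int_0^1\omega e^{-\tau\omega}d\tau\le\frac{K\min(1,|\lambda|)}{n\lambda_*}\le\frac{K\kappa(\lambda)}n. \tag{14}$$

**Step 5: the weights.** On a good outcome in $\mathcal H$, a pivotal vertex $w$ may still have $\xi_w^i=1$ in $G$ but $\xi_w^i=0$ in $\mathcal T$, for some $i\in\{1,2\}$. This changes $\omega_w$ by at most $\lambda_i$. When it happens, the stem up to $w$ is not an $i$-path of length at most $t_i$. Every route in $G$ begins with the stem, so $G$ has no $i$-route.

Fix a deterministic order on all possible paths, using edge times to distinguish parallel edges. Let $\gamma$ be the first route in $G$. Put $\mathcal N_i=0$ if $G$ has no route or has an $i$-route. Otherwise let $\mathcal N_i$ count the $w\in\gamma\cap B^i_{t_i}$ for which the segment of $\gamma$ from $v$ to $w$ is not an $i$-path of length at most $t_i$. On good outcomes,
$$|R-\hat R|\le\lambda_1\mathcal N_1+\lambda_2\mathcal N_2.$$

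For $w$ counted by $\mathcal N_i$, take an $i$-path from $v$ to $w$ of length at most $t_i$. It has a last edge $e\notin\gamma$, leading from some $y$ to some $z\in\gamma$, followed by $d\ge0$ steps along $\gamma$. Then $y\in B^i_{t_i-1-d}$ in $G-e$, and $(z,d)$ determines $w$ up to two choices.

Deleting $e$ neither changes $\gamma$ nor creates an $i$-route. Also $\gamma$ has at most $K$ vertices. Mecke's formula in $G$ therefore gives
$$\mathbb E\mathcal N_i\le\frac{2\mu K}n\sum_{0\le r<t_i}\mathbb E\big[|B_r^i|;\text{ no $i$-route}\big]\le\frac{2\mu K}n\sum_{0\le r<t_i}\mathbb E\big[|B_r^i|e^{-\lambda_i|B_r^i|}\big].$$
Together with (12) and (14), this proves Proposition 9. ∎

## 6. Proof of Theorem 2

Only colour 1 is needed here, and constants may depend on the compact set containing $x$. By Lemma 6 we may work in $G$. Put $n_j=\mu^{j+1}/(\mu-1)$ and $\phi(y)=\mathbb Ee^{-yW}$. All derivatives of $\phi$ are bounded on $[0,\infty)$.

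For $\rho,\epsilon\in[0,1]$, define $\Psi_{-1}=1$ and
$$\Psi_j(\rho,\epsilon)=(1-\epsilon)\exp\{-\mu(1-\rho)(1-\Psi_{j-1}(\rho,\epsilon))\}.$$
Thus $\Psi_j=\mathbb E(1-\epsilon)^N$, where $N$ is the total size of generations $0,\dots,j$ of a Poisson$(\mu(1-\rho))$ tree. In particular, $|\partial^2_\epsilon\Psi_j|\lesssim n_j^2$. Induction on $j$ gives
$$\Psi_{j+1}(\rho,\epsilon)=(1-\epsilon)\,\Psi_j\big(1-(1-\rho)(1-\epsilon),\ 1-e^{-\mu(1-\rho)\epsilon}\big). \tag{15}$$

**Lemma 10.** For $j\ge0$, with $y=n_j\epsilon$ and $r=n_j\rho$,
$$\Psi_j(\rho,\epsilon)=\phi(y)+\frac j{n_j}\Big(\frac y{\mu-1}-r\Big)y\phi'(y)+\mathcal E_j(r,y),$$
where $|\mathcal E_j|+|\partial_y^2\mathcal E_j|\lesssim(1+y+r)^C/n_j$.

*Proof.* If $j$ is bounded or $1+y+r>n_j^{1/2}$, the claim follows from the derivative bounds just noted. So assume that $j$ is large and $\rho+\epsilon\le n_j^{-1/2}$.

Let $f_\nu$ and $\phi_\nu$ denote $f$ and $\phi$ for offspring mean $\nu$. Then $\phi_\nu(\nu y)=f_\nu(\phi_\nu(y))$ and $\phi_\nu'(0)=-1$, and $\phi_\nu$ is the inverse Koenigs map of $f_\nu$ at its repelling fixed point $1$. The Koenigs map of an analytic family depends analytically on the parameter [9, §8]. So $\phi_\nu(y)$ is jointly analytic near $(\mu,0)$.

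For $\nu$ near $\mu$ and $y\ge0$, write $\phi_\nu(y)=f_\nu^{\circ h}(\phi_\nu(\nu^{-h}y))$ with $h=O(\log(2+y))$. The chain rule shows that each fixed derivative in $(\nu,y)$ is $O((1+y)^C)$.

By the implicit function theorem, the map $s\mapsto(1-\epsilon)e^{-\mu(1-\rho)(1-s)}$ has an analytic fixed point
$$s_*=1+\epsilon\big((\mu-1)^{-1}+O(\rho+\epsilon)\big).$$
With $\nu=\mu(1-\rho)s_*$, this map equals $s\mapsto s_*f_\nu(s/s_*)$. Hence
$$\Psi_j=s_*\phi_\nu\big(\nu^{j+1}\phi_\nu^{-1}(1/s_*)\big)=s_*\phi_\nu\big(ye^{jA+A'}\big).$$
Here $A$ and $A'$ are analytic in $(\rho,\epsilon)$, do not depend on $j$, and vanish at the origin. Moreover,
$$A=\log(\nu/\mu)=\frac\epsilon{\mu-1}-\rho+O((\rho+\epsilon)^2).$$
In the present range $jA$ is bounded and $j^2\lesssim n_j$. So the three quantities
$$s_*-1,\qquad\nu-\mu,\qquad e^{jA+A'}-1-\frac j{n_j}\Big(\frac y{\mu-1}-r\Big)$$
are $O((1+y+r)^2/n_j)$, as are their first two $y$-derivatives. Taylor's theorem completes the proof. ∎

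**A telescoping sum.** Let $I_t$ and $S_t$ count the vertices at distance exactly $t$ and more than $t$ from $v$, with $S_{-1}=n$. Put
$$\rho_t=1-S_t/n,\qquad\pi_t=1-e^{-\mu I_t/n}.$$
Given $I_0,\dots,I_t$, the variable $I_{t+1}$ is Binomial$(S_t,\pi_t)$. Define, with $0/0=0$,
$$Q_t=(1-\rho_{t-1})\,\Psi_{k-t}(\rho_{t-1},I_t/S_{t-1}).$$
Then $\mathbb EQ_k=\mathbb ES_k/n=\mathbb P(D_1>k)$. By Lemma 10, $Q_0=\phi(x)+O(k/n)$.

Fix $0\le t<k$ and put $j=k-t-1$, so that $n_j\mu^{t+1}=nx$. By (15),
$$Q_{t+1}-Q_t=\frac{S_t}n\big[\Psi_j(\rho_t,I_{t+1}/S_t)-\Psi_j(\rho_t,\pi_t)\big].$$

Let $\vartheta$ have density $2s$ on $[0,1]$, and let $\vartheta'$ be uniform on $[0,1]$, independent of each other and of everything else. For $I\sim\mathrm{Bin}(S,\pi)$, $I'\sim\mathrm{Bin}(S-1,\pi)$ and $H\in C^2[0,1]$,
$$\mathbb EH(I/S)-H(\pi)=\frac{\pi(1-\pi)}{2S}\,\mathbb EH''\Big((1-\vartheta)\pi+\vartheta\frac{I'+\vartheta'}S\Big). \tag{16}$$
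To see this, apply the identity $\mathbb E[(I-S\pi)h(I)]=S\pi(1-\pi)\mathbb E[h(I'+1)-h(I')]$ to $h(i)=\int_0^1H'(\pi+s(i/S-\pi))\,ds$.

In $G$, realize $I'$ by ignoring one uniformly chosen vertex among the $S_t$ unreached ones when counting $I_{t+1}$. Put
$$u_t=n_j\pi_t(1-\pi_t),\qquad y_t=n_j\Big((1-\vartheta)\pi_t+\vartheta\frac{I'+\vartheta'}{S_t}\Big),\qquad r_t=n_j\rho_t,$$
with $u_t=y_t=0$ if $S_t=0$. Their tree counterparts are
$$\hat u_t=\frac{n_j}n\mu Z_t,\qquad\hat y_t=\frac{n_j}n\big((1-\vartheta)\mu Z_t+\vartheta(Z_{t+1}+\vartheta')\big),\qquad\hat r_t=\frac{n_j}n\sum_{s\le t}Z_s.$$

**Comparison with the tree.** Use the coupling of Step 3 with colour 1 only, and let $\Lambda$ now denote $\sup_s\mu^{-s}Z_s$. Then $I_s$ is the number of retained nodes of depth $s$. So $I_s\le Z_s$, and (C1) gives $\mathbb E[Z_s-I_s\mid\mathcal T]\lesssim\Lambda^2\mu^{2s}/n$, where $\mathcal T$ is unlabelled.

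Write $\varepsilon=\Lambda\mu^t/n$. Then $\rho_t,\pi_t\lesssim\varepsilon$. If $S_t>0$, also $(I_{t+1}+1)/S_t\lesssim\varepsilon$. This is immediate when $\rho_t\le1/2$; otherwise $\varepsilon\gtrsim1$ and the ratio is at most $2$.

It follows that each of the following replacements has conditional mean absolute error $O(\varepsilon^2)$ given $\mathcal T$:

- $\pi_t$ or $\pi_t(1-\pi_t)$ by $\mu Z_t/n$;
- $\rho_t$ by $n^{-1}\sum_{s\le t}Z_s$;
- $(I'+\vartheta')/S_t$ by $(Z_{t+1}+\vartheta')/n$.

For the last one, the error is at most $\rho_t(I'+\vartheta')/S_t+(Z_{t+1}-I')/n$, and $I_{t+1}-I'$ has conditional mean $I_{t+1}/S_t$ given $G$ and $\mathcal T$. The convention for $S_t=0$ causes an error $O(\varepsilon)=O(\varepsilon^2)$, since then $\varepsilon\gtrsim1$.

As $n_j\varepsilon\lesssim\Lambda$, all six variables above are $O(\Lambda)$, and
$$\mathbb E\big[|u_t-\hat u_t|+|y_t-\hat y_t|+|r_t-\hat r_t|\ \big|\ \mathcal T\big]\lesssim\Lambda^2/n_j. \tag{17}$$
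The $L^2$ rate of convergence of $\mu^{-s}Z_s$ gives
$$\|\hat u_t-xW\|_2+\|\hat y_t-xW\|_2+\Big\|\hat r_t-\frac{xW}{\mu-1}\Big\|_2\lesssim\mu^{-t/2}. \tag{18}$$

**Conclusion.** Put $\Theta(r,y)=\partial_y^2\big[(\frac y{\mu-1}-r)y\phi'(y)\big]$. By (16) and Lemma 10,
$$\mathbb E[Q_{t+1}-Q_t]=\frac{n_j}{2n}\mathbb E[u_t\phi''(y_t)]+\frac j{2n}\mathbb E[u_t\Theta(r_t,y_t)]+O(1/n). \tag{19}$$
The Poisson version of (16), proved in the same way, gives
$$\mathbb E\phi(x\mu^{-t-1}Z_{t+1})-\mathbb E\phi(x\mu^{-t}Z_t)=\frac{n_j}{2n}\mathbb E[\hat u_t\phi''(\hat y_t)].$$
By (17), this differs from the first term on the right of (19) by $O(1/n)$.

The function $\Theta$ and its gradient grow at most polynomially, and
$$y\,\Theta\Big(\frac y{\mu-1},y\Big)=\frac2{\mu-1}\big(y\phi'(y)+y^2\phi''(y)\big).$$
Since $a=xW\tilde W$, (17) and (18) show that the second term on the right of (19) equals
$$\frac j{(\mu-1)n}\mathbb E[(a^2-a)e^{-a}]+O\Big(\frac jn(\mu^{-j}+\mu^{-t/2})\Big).$$
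Summing over $0\le t<k$ gives
$$\mathbb P(D_1>k)=\mathbb E\phi(x\mu^{-k}Z_k)+\frac{k(k-1)}{2(\mu-1)n}\mathbb E[(a^2-a)e^{-a}]+O(k/n).$$
Finally, $\mathbb E[W\mid Z_k]=\mu^{-k}Z_k$. Taylor's theorem therefore gives $\mathbb E\phi(x\mu^{-k}Z_k)=\mathbb E\phi(xW)+O(\mu^{-k})=\mathbb Ee^{-a}+O(1/n)$. Since $k=O(\log n)$, Theorem 2 follows. ∎

## References

1. A. D. Barbour and G. Reinert, *Approximating inter-point distances in directed Bernoulli graphs*, arXiv preprint, March 2026.
2. A. D. Barbour and G. Reinert, *Approximating the epidemic curve*, Electron. J. Probab. 18 (2013), no. 54.
3. H. van den Esker, R. van der Hofstad and G. Hooghiemstra, *Universality for the distance in finite variance random graphs*, J. Stat. Phys. 133 (2008), 169–202.
4. P. van der Hoorn and M. Olvera-Cravioto, *Typical distances in the directed configuration model*, Ann. Appl. Probab. 28 (2018), 1739–1792.
5. M. Nitzan, E. Katzav, R. Kühn and O. Biham, *Distance distribution in configuration model networks*, arXiv:1603.04473.
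6. G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.
7. T. E. Harris, *A lower bound for the critical probability in a certain percolation process*, Proc. Cambridge Philos. Soc. 56 (1960), 13–20.
8. K. B. Athreya and P. E. Ney, *Branching Processes*, Springer, 1972.
9. J. Milnor, *Dynamics in One Complex Variable*, 3rd ed., Princeton University Press, 2006.
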